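\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\newcommand{\Pv}{{\vec{P}}}
\newcommand{\Qv}{{\vec{Q}}}
\newcommand{\Wv}{{\vec{W}}}
\newcommand{\Uv}{{\vec{U}}}
\newcommand{\yv}{{\vec{y}}}
\newcommand{\wv}{{\vec{w}}}
\newcommand{\zv}{{\vec{z}}}
\newcommand{\xiv}{{\vec{\xi}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\baselinestretch}{1.3}

\begin{document}
\title{On the Entropy Increase and Thermodynamic Temperature under a General Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Away from equilibrium, inverse temperature can be defined as the entropy gained per unit of energy when a small independent random variable is added to the momenta. By the de Bruijn identity, this ratio is expected to be proportional to the Fisher information for every perturbation of finite variance. However, we show that in this generality the identity is false, even for a smooth log-concave density. In this paper, we find the exact first-order entropy increase for every density with finite Fisher information, uniformly over all perturbations of small variance. From it we obtain necessary and sufficient conditions for the identity on the perturbation, on the density, and on the pair. In particular, a fixed perturbation $Q$ with zero mean and unit variance gives the Fisher information for every density if and only if $r^2\ln r\,\Pr(|Q|>r)\to0$. We also show that the lower derivative of the entropy is always given by the Fisher information.
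\end{abstract}

\newpage

\section{Introduction}

Heating a system raises both its energy and its entropy, and in equilibrium the ratio of the two increments is the temperature. Narayanan and Srinivasa \cite{ns} carried this idea over to an arbitrary probability density function (PDF) $f$ of the momenta $\Pv$. They model heating as the passage from $\Pv$ to $\Pv'=\Pv+\sqrt\delta\,\Qv$, with $\Qv$ independent of $\Pv$. Their main result states that, as $\delta\to0$, the entropy gained per unit of energy tends to a multiple of the Fisher information of $f$, whatever the law of $\Qv$. This form of the de Bruijn identity also appears in \cite{rioul}, and it has been proved under various sufficient conditions in the theory of weak signals \cite{ik,pvdm93,pvdm95,ppvdm}. However, its exact range of validity does not appear to be known.

In this paper, we determine this range. The statement in \cite{ns} turns out to need a correction, because rare large values of $\Qv$ can produce far more entropy per unit of energy than the Fisher information predicts. Our main contribution is a formula which accounts for these values.

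We treat continuous momenta in Section~\ref{sec:cont}. The main result is that, for every $f$ with finite Fisher information,
\begin{equation}
S(f_{\Pv'})-S(f)=(1+o(1))\,k\,E\left[\min\left\{\ln\frac{f(\Pv)}{f(\Pv')},\ \ln\left(e^2+|\Qv|^2\right)\right\}\right]+o(\delta),
\label{eqn:intro}
\end{equation}
uniformly over all $\Qv$ with zero mean and $E[|\Qv|^2]=3N$. Here $S$ is the entropy, $k$ is the Boltzmann constant and $N$ is the number of particles. The PDF need not be continuous or positive, and $\Qv$ needs no further moments.

We use (\ref{eqn:intro}) to characterize the pairs $(f,\Qv)$ for which the de Bruijn identity holds, the perturbations for which it holds for every $f$, and the densities for which it holds for every $\Qv$. The second characterization allows the law of $\Qv$ to vary with $\delta$. We also show that, for a fixed $\Qv$ with identity covariance, the identity can fail only on a thin set of values of $\delta$. Hence, whenever the limit defining the temperature exists, it has the value given in \cite{ns}.

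In Section~\ref{sec:disc}, we show that (\ref{eqn:intro}) also holds for momenta on a lattice, so that the continuous and discrete temperatures of \cite{ns} are two cases of one formula.

\section{Classical Definitions and the de Bruijn Identity}
\label{sec:classical}

Our notation is as follows. Vectors carry an arrow and lie in $\mathbb R^n$, where $n=3N$; the proofs work for every $n\ge1$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2$ norm, $x_+=\max\{x,0\}$, and $E[X;A]$ for the expectation of $X$ restricted to the event $A$. Integrals without limits are over $\mathbb R^n$. The PDF of $\Pv$ is $f$, and we put
\[
u=\sqrt f,\qquad f_\wv(\yv)=f(\yv-\wv),\qquad u_\wv=\sqrt{f_\wv}.
\]
The unitary Fourier transform of $u$ is $\hat u$. For particles of mass $m$, the energy and the entropy are
\[
{\cal E}(f)=\frac{E[|\Pv|^2]}{2m},\qquad S(f)=-k\int f\ln f,
\]
and both are taken to be finite.

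If $u$ belongs to the Sobolev space $H^1$, the Fisher information matrix $\mathbf J$ has entries $4\int\partial_iu\,\partial_ju$. Its trace is
\[
J=4\int|\nabla u|^2=4\int|\xiv|^2|\hat u(\xiv)|^2\,d\xiv>0.
\]
Otherwise we set $J=\infty$. By Plancherel's theorem,
\begin{equation}
\|u_\wv-u\|_2^2\le|\wv|^2J/4.
\label{eqn:hell}
\end{equation}

A {\em perturbation} is a random vector $\Qv$, independent of $\Pv$, with $E[\Qv]=0$ and $E[|\Qv|^2]=n$. Its law may depend on $\delta$. We call it {\em fixed} if the law does not depend on $\delta$, and {\em white} if $E[\Qv\Qv^T]$ is the identity matrix. Put $\Wv=\sqrt\delta\,\Qv$. Then $\Pv'=\Pv+\Wv$ has the PDF $g=E[f_\Wv]$, and the energy increases by $n\delta/2m$. The entropy increases by $kI(\delta)$, where
\[
I(\delta)=E\int d(f_\Wv,g),\qquad d(a,b)=a\ln\frac ab-a+b,
\]
is the mutual information between $\Qv$ and $\Pv'$. The thermodynamic temperature $\theta$ of \cite{ns} is therefore given by
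\begin{equation}
\frac1\theta=\lim_{\delta\to0}\frac{S(g)-S(f)}{{\cal E}(g)-{\cal E}(f)}=\frac{2mk}{n}\lim_{\delta\to0}\frac{I(\delta)}{\delta}.
\label{eqn:theta}
\end{equation}
For a white perturbation, we say that the de Bruijn identity holds if
\begin{equation}
\lim_{\delta\to0}\frac{I(\delta)}{\delta}=\frac J2,
\label{eqn:db}
\end{equation}
which is the same as $1/\theta=mkJ/3N$. Both sides are allowed to be infinite.

We will use three standard facts. For $a,b,\psi\ge0$,
\begin{equation}
d(a,b)\ge(\sqrt a-\sqrt b)^2,\qquad d(a,b)\ge a\ln\psi-b(\psi-1).
\label{eqn:dlow}
\end{equation}
Further, $E[d(f_\Wv,g_*)]=E[d(f_\Wv,g)]+d(g,g_*)$ pointwise for any integrable $g_*\ge0$, so that
\begin{equation}
I(\delta)\le E\left[\ln\frac{f(\Pv)}{g_*(\Pv+\Wv)}\right]+\int g_*-1.
\label{eqn:dup}
\end{equation}

\section{Perturbation Approach and Exact Entropy Increase when Momentum is a Continuous Random Variable}
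\label{sec:cont}

The usual arguments for (\ref{eqn:db}) expand in powers of $\Wv$. But $\Wv$ is small only with high probability, and the following example shows that the remaining event cannot be ignored.

\underline{Example 1:} Let $n=1$, and let $f$ be supported in $[-1,1]$ with $u$ smooth. For $j\ge1$, put
\[
r_j=e^{j^8},\qquad p_j=\frac{1}{16j^2r_j^2}.
\]
With probability $p_j$, let $Q$ be uniform on $\{r_j\le|z|\le2r_j\}$. These values contribute $7\pi^2/288<1/4$ to the variance. With the remaining probability, let $Q$ be uniform on $[-a,a]$, where $a<2$ is chosen to make the variance one. Thus $Q$ is symmetric and has a PDF.

Take $\sqrt{\delta_j}=4/r_j$ with $j\ge2$. If $|Q|\ge r_j$, then $|P'|\ge3$. Otherwise $|Q|\le2r_{j-1}$ and $|P'|<2$. The event $\{|Q|\ge r_j\}$ is therefore determined by $P'$, and its probability lies in $[p_j,1/2]$. The mutual information is at least the entropy of this event, which gives
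\begin{equation}
\frac{I(\delta_j)}{\delta_j}\ge\frac{p_j\ln(1/p_j)}{\delta_j}\ge\frac{\ln r_j}{128j^2}\to\infty,
\label{eqn:ex1}
\end{equation}
although $J<\infty$. Hence, Lemma 3.1 of \cite{ns} fails as stated. Taking independent copies in the $3N$ coordinates shows the same for Theorem 3.1 of \cite{ns}. The proof given there expands the moment generating function of $Q$, which does not exist here.

\subsection{Entropy Increase under an Additive Perturbation}

In Example 1, a rare large value of $Q$ carries an amount of information of the order of $\ln Q^2$. This suggests cutting off the log-likelihood ratio at that level. Let
\[
L(\wv)=\ln\frac{f(\Pv)}{f(\Pv+\wv)}\in(-\infty,\infty],\qquad q(\wv)=\Pr(L(\wv)>2).
\]
For $a\ge e^2$, define the capped relative entropy
\begin{equation}
D_a(\wv)=E[\min\{L(\wv),\ln a\}]=\int\left(f_\wv\ln\min\left\{\frac{f_\wv}{f},a\right\}-f_\wv+f\right).
\label{eqn:cap}
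\end{equation}
As $a\to\infty$, it increases to the relative entropy $D(\wv)=D(f_\wv\|f)$. The last integrand in (\ref{eqn:cap}) is non-negative. With the cap $b\ge a$, it is at least $f_\wv(\ln a-1)$ wherever $f_\wv>af$. Therefore,
\begin{equation}
\Pr(L(\wv)>\ln a)\le\frac{D_b(\wv)}{\ln a-1},\qquad e^2\le a\le b.
\label{eqn:markov}
\end{equation}
The quantity that appears in (\ref{eqn:intro}) is
\[
G(\delta)=E[D_M(\Wv)],\qquad M=e^2+|\Qv|^2,
\]
and it satisfies $0\le G(\delta)\le E[\ln M]<\infty$.

We need two lemmas. The first is a standard consequence of differentiability in quadratic mean \cite[Ch.~7]{vdv}.

\begin{lemma}
\label{lem:local}
Let $J<\infty$, and let $\beta:[0,\infty]\to\mathbb R$ be bounded, measurable, and continuous at $1$. Then, as $\wv\to0$,
\[
\int(u_\wv-u)^2\,\beta(u_\wv/u)=\frac{\beta(1)}{4}\,\wv^T\mathbf J\wv+o(|\wv|^2).
\]
\end{lemma}

\underline{Proof:} Any sequence $\wv_i\to0$ has a subsequence along which $\wv_i/|\wv_i|$ tends to some $\zv$ and $u_{\wv_i}\to u$ almost everywhere. It is enough to consider such a subsequence. By Plancherel's theorem and dominated convergence, $(u_{\wv_i}-u)/|\wv_i|\to-\zv\cdot\nabla u$ in $L^2$. Hence, the squares converge in $L^1$. On $\{u>0\}$ we have $\beta(u_{\wv_i}/u)\to\beta(1)$ almost everywhere, and on $\{u=0\}$ we have $\nabla u=0$ almost everywhere \cite[Ch.~6]{ll}. Since $\beta$ is bounded, the integral divided by $|\wv_i|^2$ tends to $\beta(1)\int(\zv\cdot\nabla u)^2$. $\Box$

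The integral in (\ref{eqn:cap}) has this form, with $\beta(s)=(s^2\ln\min\{s^2,a\}-s^2+1)/(s-1)^2$ and $\beta(1)=2$. Together with (\ref{eqn:hell}), this gives, for each $a$,
\begin{equation}
D_a(\wv)=\tfrac12\wv^T\mathbf J\wv+|\wv|^2\kappa_a(\wv),\qquad\kappa_a\text{ bounded},\quad\lim_{\wv\to0}\kappa_a(\wv)=0.
\label{eqn:Dexp}
\end{equation}
At each point $\yv$, let $\Phi(x)=x^2/(x+f(\yv))$ for $x>0$, and $\Phi(0)=0$. We apply the lemma with $\beta(s)=s^2(s-1)^{-2}\mathbf 1\{s>e\}$ and with $\beta(s)=(s-1)^2/((s-1)^2+1)$. Both vanish at $1$, so
\begin{equation}
\omega(r)=\sup_{0<|\wv|\le r}\frac{1}{|\wv|^2}\left(q(\wv)+\int\Phi\big((u_\wv-u)^2\big)\right)\to0\quad\text{as }r\to0.
\label{eqn:omega}
\end{equation}

The second lemma concerns the average $\bar f_r(\yv)$ of $f$ over the ball of radius $r$ centered at $\yv$.

\begin{lemma}
\label{lem:ball}
Let $J<\infty$ and $r>0$. Then $\int(\bar f_r-4f)_+\le r^2J$. Further, if $|\wv|\le r$, $0<\eta\le1$ and $s=\ln(4(2/\eta)^n)$, then
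\begin{equation}
E\left[\left(\ln\frac{f(\Pv)}{\bar f_{2r}(\Pv+\wv)}-s\right)_+\right]\le\frac n2\,\eta^2r^2J.
\label{eqn:ball}
\end{equation}
\end{lemma}

\underline{Proof:} By the triangle inequality in $L^2$ of the ball, $(\bar f_r^{1/2}-u)^2$ is at most the average of $(u_\wv-u)^2$ over $|\wv|\le r$. By (\ref{eqn:hell}), its integral is at most $r^2J/4$. Wherever one of $f$ and $\bar f_r$ exceeds four times the other, the larger of the two is at most $4(\bar f_r^{1/2}-u)^2$. This proves the first claim, and it also shows that
\begin{equation}
\Pr\big(f(\Pv)>4\bar f_\rho(\Pv)\big)\le\rho^2J\quad\text{for every }\rho>0.
\label{eqn:ball2}
\end{equation}
For $x\ge0$, take $\rho=\eta re^{-x/n}$. The ball of radius $\rho$ about $\Pv$ lies in the ball of radius $2r$ about $\Pv+\wv$. Hence,
\[
e^{s+x}\bar f_{2r}(\Pv+\wv)=4(2r/\rho)^n\bar f_{2r}(\Pv+\wv)\ge4\bar f_\rho(\Pv).
\]
By (\ref{eqn:ball2}), the logarithm in (\ref{eqn:ball}) exceeds $s+x$ with probability at most $\eta^2r^2Je^{-2x/n}$. Integration over $x\ge0$ gives (\ref{eqn:ball}). $\Box$

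The precise form of (\ref{eqn:intro}) is the following theorem.

\begin{thm}
\label{thm:main}
Let $J<\infty$ and $\varepsilon>0$. There is a $\delta_0>0$, depending only on $f$ and $\varepsilon$, such that
\[
|I(\delta)-G(\delta)|\le\varepsilon\,(G(\delta)+\delta)
\]
for every $\delta<\delta_0$ and every perturbation $\Qv$.
\end{thm}

\underline{Proof:} We write $I$ and $G$ for $I(\delta)$ and $G(\delta)$. Let $K\ge e^2$ be a constant to be chosen.

{\em Upper bound.} Fix $0<\eta<1$. For integers $j\ge0$, let
\[
r_j=2^j\sqrt\delta,\qquad\pi_j=\frac{\eta}{4^{j+1}(j+1)^2},\qquad g_*=f+\sum_{j\ge0}\pi_j\,(\bar f_{2r_j}-4f)_+.
\]
Lemma~\ref{lem:ball} and the bound $4\pi_j\le1$ give
\begin{equation}
\int g_*-1\le2\eta\delta J,\qquad g_*\ge f,\qquad g_*\ge\pi_j\bar f_{2r_j}\ \text{ for all }j.
\label{eqn:gstar}
\end{equation}
Let $\nu$ be the least integer $j\ge0$ with $|\Qv|\le2^j$. Then $|\Wv|\le r_\nu$ and $4^\nu\le\max\{1,4|\Qv|^2\}$. It follows that $E[r_\nu^2]\le5n\delta$, that $4^\nu\le4M$, and that $\nu+1\le2\ln M$. Hence,
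\[
\ln(1/\pi_\nu)\le\ln M+2\ln\ln M+\ln(64/\eta).
\]
Let $s$ be as in Lemma~\ref{lem:ball}, and put $c=s+\ln(64/\eta)$. We use $g_*\ge f$ when $L(\Wv)\le\ln M$, and $g_*\ge\pi_\nu\bar f_{2r_\nu}$ otherwise. This gives
\begin{align*}
\ln\frac{f(\Pv)}{g_*(\Pv+\Wv)}\le{}&\min\{L(\Wv),\ln M\}+(c+2\ln\ln M)\,\mathbf 1\{L(\Wv)>\ln M\}\\
&+\left(\ln\frac{f(\Pv)}{\bar f_{2r_\nu}(\Pv+\Wv)}-s\right)_+.
\end{align*}
We take the expectation, first conditionally on $\Qv$. The last term is bounded by (\ref{eqn:ball}). For the middle term, we use (\ref{eqn:omega}) when $|\Qv|\le K$, and (\ref{eqn:markov}) with $a=b=M$ when $|\Qv|>K$. From (\ref{eqn:dup}) and (\ref{eqn:gstar}), we get
\begin{align*}
I-G\le{}&\left(2\eta+\tfrac52n^2\eta^2\right)\delta J+G\sup_{x\ge K^2}\frac{c+2\ln\ln x}{\ln x-1}\\
&+\big(c+2\ln\ln(e^2+K^2)\big)\,n\delta\,\omega(K\sqrt\delta).
\end{align*}
We choose $\eta$ small, then $K$ large, and then $\delta_0$ small. None of these choices involves $\Qv$, and they give $I-G\le\varepsilon(G+\delta)$.

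{\em Lower bound.} We use the second inequality in (\ref{eqn:dlow}) with $a=f_\Wv$, $b=g$ and $\psi=\min\{f_\Wv/f,M\}$, taking $\psi=0$ where $f_\Wv=0$. Let $\bar M=E[M]=e^2+n$. Let $\rho=\min\{g/f,\bar M\}$, with $\rho=\bar M$ where $f=0$. Then $E[\psi]\le\rho$ and $\int f(\rho-1)\le0$, so
\begin{equation}
G-I\le\int g(\rho-1)\le\int(g-f)(\rho-1)\le\bar M\int\Phi(|g-f|).
\label{eqn:low1}
\end{equation}
The last step holds pointwise. Where $g\le f$, we have $(g-f)^2/f\le2\Phi(|g-f|)$. Where $g>f$, we use $\min\{x,\bar M-1\}\le\bar Mx/(1+x)$ with $x=(g-f)/f$.

The function $\Phi$ is increasing and convex, with $\Phi(x)\le\min\{x,x^2/f\}$ and $\Phi(3x)\le9\Phi(x)$. Hence, $\Phi(x_1+x_2+x_3)\le3\sum_i\Phi(x_i)$. We apply this to $g-f=2ub_0+b_1+b_2$, where
\[
b_0=E[u_\Wv-u],\quad b_1=E[(u_\Wv-u)^2;|\Qv|\le K],\quad b_2=E[(u_\Wv-u)^2;|\Qv|>K].
\]

Since $\Wv$ has zero mean, $|E[e^{-i\xiv\cdot\Wv}]-1|\le\min\{\sqrt{n\delta}\,|\xiv|,\ n\delta|\xiv|^2\}$. Therefore,
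\begin{equation}
\int\Phi(2u|b_0|)\le4\|b_0\|_2^2\le4n\delta\int|\xiv|^2|\hat u|^2\min\{1,n\delta|\xiv|^2\}\,d\xiv.
\label{eqn:low2}
\end{equation}
The right side does not involve $\Qv$, and it is $o(\delta)$ by dominated convergence. Next, Jensen's inequality and (\ref{eqn:omega}) give
\begin{equation}
\int\Phi(b_1)\le n\delta\,\omega(K\sqrt\delta).
\label{eqn:low3}
\end{equation}
Finally, let $p=\Pr(|\Qv|>K)\le n/K^2$. If $p=0$, then $b_2=0$. Otherwise, Jensen's inequality for the law conditioned on $|\Qv|>K$ gives
\[
\Phi(b_2)\le E\left[p^{-1}\Phi\big(p(u_\Wv-u)^2\big);\,|\Qv|>K\right].
\]
Where $f_\Wv\le Kf$, we have $(u_\Wv-u)^2\le Kf$, and the quantity being averaged is at most $pK(u_\Wv-u)^2$. Where $f_\Wv>Kf$, it is at most $(u_\Wv-u)^2\le f_\Wv$. We integrate over $\yv$, and use (\ref{eqn:hell}) and (\ref{eqn:markov}) with $a=K$ and $b=M$, to get
\begin{equation}
\int\Phi(b_2)\le\frac{n^2\delta J}{4K}+\frac{G}{\ln K-1}.
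\label{eqn:low4}
\end{equation}
We insert (\ref{eqn:low2})--(\ref{eqn:low4}) in (\ref{eqn:low1}), choose $K$ large, and then choose $\delta_0$ small. This gives $G-I\le\varepsilon(G+\delta)$. $\Box$

\subsection{Exact Conditions for the Relationship between Temperature and Fisher Information}

In this subsection, all perturbations are white. We first separate $G$ into a Fisher information term and an excess. Define
\begin{equation}
R(\delta)=E\left[\big(\min\{L(\Wv),\ln M\}-2\big)_+\right],\qquad\text{so that}\qquad0\le R(\delta)\le E[q(\Wv)\ln M].
\label{eqn:R}
\end{equation}
Thus, $R$ involves only those kicks which lower the density by a factor of more than $e^2$. We will use Lindeberg's condition, which every fixed perturbation satisfies:
\begin{itemize}
\item[(A)] $E[|\Qv|^2;\,|\Qv|>\lambda/\sqrt\delta\,]\to0$ as $\delta\to0$, for every $\lambda>0$.
\end{itemize}

\begin{thm}
\label{thm:pair}
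Suppose that (A) holds. If $J=\infty$, then $I(\delta)/\delta\to\infty$. If $J<\infty$, then
\begin{equation}
\lim_{\delta\to0}\frac{I(\delta)}{\delta J/2+R(\delta)}=1,
\label{eqn:pair}
\end{equation}
so the de Bruijn identity holds if and only if $R(\delta)=o(\delta)$.
\end{thm}

\underline{Proof:} Let $J<\infty$. By definition, $G(\delta)=E[D_{e^2}(\Wv)]+R(\delta)$. By (A), we have $E[|\Wv|^2\kappa_{e^2}(\Wv)]=o(\delta)$. Hence, (\ref{eqn:Dexp}) gives $G(\delta)=\delta J/2+R(\delta)+o(\delta)$, and (\ref{eqn:pair}) follows from Theorem~\ref{thm:main}.

Let $J=\infty$, and put $\chi(\xiv)=E[e^{-i\xiv\cdot\Wv}]$. By the first inequality in (\ref{eqn:dlow}),
\[
I(\delta)\ge\int\mathrm{Var}\big(u_\Wv(\yv)\big)\,d\yv=\int|\hat u|^2\big(1-|\chi|^2\big)\,d\xiv.
\]
Under (A), $1-|\chi(\xiv)|^2=\delta|\xiv|^2+o(\delta)$ for each $\xiv$. Fatou's lemma gives $I(\delta)/\delta\to\infty$. $\Box$

To control $R$, the estimate $q(\wv)=o(|\wv|^2)$ from (\ref{eqn:omega}) is not enough. We need a bound that can be summed over all scales. It comes from the fact that a non-negative function cannot drop sharply without having a large second difference.

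\begin{lemma}
\label{lem:second}
If $J<\infty$, there is a non-decreasing function $q^*$ such that
\[
q(\wv)\le q^*(|\wv|),\qquad\int_0^\infty q^*(r)\,\frac{dr}{r^3}=60J.
\]
\end{lemma}

\underline{Proof:} The probability $q(\wv)$ is the integral of $u^2$ over the set where $u(\yv)>e\,u(\yv+\wv)$. Since $u\ge0$, on this set we have
\[
u(\yv)-2u(\yv+\wv)+u(\yv+2\wv)\ge(1-2/e)\,u(\yv).
\]
As $(1-2/e)^{-2}<15$, Plancherel's theorem gives
\[
q(\wv)\le15\int|\hat u|^2\,|e^{i\xiv\cdot\wv}-1|^4\,d\xiv\le q^*(|\wv|),\qquad q^*(r)=240\int|\hat u|^2\min\{1,r^4|\xiv|^4\}\,d\xiv.
\]
It remains to note that $\int_0^\infty\min\{1,r^4|\xiv|^4\}\,r^{-3}\,dr=|\xiv|^2$. $\Box$

We can now characterize the perturbations which measure the same temperature as a Gaussian perturbation on every system. For $r\ge1$, put
\[
\tau_\delta(r)=r^2\ln r\,\Pr(|\Qv|>r).
\]

\begin{thm}
\label{thm:kick}
The de Bruijn identity holds for every PDF $f$ if and only if (A) and the following two conditions hold:
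\begin{itemize}
\item[(B)] $\tau_\delta(\lambda/\sqrt\delta)\to0$ as $\delta\to0$, for every $\lambda>0$;
\item[(C)] $\limsup_{\delta\to0}\ \sup_{1\le r\le1/\sqrt\delta}\ \tau_\delta(r)<\infty$.
\end{itemize}
In particular, for a fixed perturbation it holds for every $f$ if and only if
\begin{equation}
\lim_{r\to\infty}r^2\ln r\,\Pr(|\Qv|>r)=0.
\label{eqn:tail}
\end{equation}
\end{thm}

\underline{Proof:} For a fixed perturbation, (A) is automatic, (B) is the same as (\ref{eqn:tail}), and (\ref{eqn:tail}) implies (C). So only the first statement needs a proof.

{\em Sufficiency.} By Theorem~\ref{thm:pair} and (\ref{eqn:R}), we may assume that $J<\infty$, and we must show that $E[q(\Wv)\ln M]=o(\delta)$. Fix $0<\lambda\le1$ and let $\sqrt\delta<\lambda$. On $\{|\Wv|>\lambda\}$ we use $q\le1$ and split at $|\Qv|=1/\delta$. Since $x^{-1}\ln(e^2+x)$ is decreasing,
\[
E[\ln M;\,|\Wv|>\lambda]\le\ln(e^2+\delta^{-2})\left(\Pr(|\Qv|>\lambda/\sqrt\delta)+n\delta^2\right),
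\]
which is $o(\delta)$ by (B).

On $\{|\Wv|\le\lambda\}$ we use $\nu$ and $r_j$ from the proof of Theorem~\ref{thm:main}. Here $r_\nu\le2\lambda$. By (C), there is a constant $C$, independent of $\lambda$, such that for all small $\delta$,
\[
E[\ln M;\,\nu=j]\le C\,4^{-j}\quad\text{whenever }r_j\le2\lambda.
\]
Indeed, for $j\ge2$ the left side is at most $\ln(e^2+4^j)\Pr(|\Qv|>2^{j-1})$, and for $j\le1$ it is bounded. As $q^*$ is non-decreasing and $r_{j+1}=2r_j$,
\[
E[q(\Wv)\ln M;\,|\Wv|\le\lambda]\le C\delta\sum_{j:\,r_j\le2\lambda}\frac{q^*(r_j)}{r_j^2}\le\frac83\,C\delta\int_0^{4\lambda}q^*(r)\,\frac{dr}{r^3}.
\]
By Lemma~\ref{lem:second}, the last integral tends to zero with $\lambda$. This proves sufficiency.

{\em Necessity of (A).} Take $f(\yv)=2^{-n}e^{-\sum_i|y_i|}$. Then $J=n$ and $D(\wv)=\sum_i(|w_i|-1+e^{-|w_i|})$. The function $\frac12-(x-1+e^{-x})/x^2$ is positive and continuous for $x>0$, and it tends to $\frac12$ at infinity. Hence, $D(\wv)\le\frac12|\wv|^2$ for all $\wv$, and $D(\wv)\le(\frac12-c_\lambda)|\wv|^2$ for $|\wv|>\lambda$, with some $c_\lambda>0$. Taking $g_*=f$ in (\ref{eqn:dup}), we get
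\[
I(\delta)/\delta\le n/2-c_\lambda\,E[|\Qv|^2;\,|\Wv|>\lambda].
\]
So (\ref{eqn:db}) forces (A). By Theorem~\ref{thm:pair}, we then have $R(\delta)=o(\delta)$ for every $f$ with $J<\infty$.

{\em Necessity of (B).} Let $u$ be smooth and supported in a ball of diameter $\lambda$. Then $L(\wv)=\infty$ almost surely when $|\wv|>\lambda$. For small $\delta$, therefore,
\[
R(\delta)\ge\big(2\ln(\lambda/\sqrt\delta)-2\big)\Pr(|\Qv|>\lambda/\sqrt\delta)\ge\delta\lambda^{-2}\,\tau_\delta(\lambda/\sqrt\delta),
\]
and (B) follows.

{\em Necessity of (C).} If (C) fails, there are $\delta_i\to0$ and $1\le s_i\le1/\sqrt{\delta_i}$ with $\tau_{\delta_i}(s_i)\ge4^i$ for $i\ge1$. Since $\tau_\delta(r)\le n\ln r$, we have $s_i\to\infty$. Put $\rho_i=s_i\sqrt{\delta_i}\le1$ and $\alpha_i=2^{-i-1}\rho_i^2$. Also put $\rho_0=1$ and $\alpha_0=1-\sum_{i\ge1}\alpha_i$. Let $\varphi$ be a PDF with a smooth square root, supported in $\{|\yv|\le1/2\}$. For a unit vector $\zv$, define
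\[
f(\yv)=\sum_{i\ge0}\alpha_i\,\rho_i^{-n}\,\varphi\left(\frac{\yv-3i\zv}{\rho_i}\right).
\]
The energy and entropy of $f$ are finite. So is $J$, which equals $\sum_i\alpha_i\rho_i^{-2}$ times the Fisher information of $\varphi$. The bumps are at distance at least $2$ from each other. Hence, if $\Pv$ lies in the $i$th bump and $\rho_i<|\Wv|\le1$, then $f(\Pv+\Wv)=0$. For large $i$, this gives
\begin{align*}
\frac{R(\delta_i)}{\delta_i}&\ge\frac{\alpha_i\ln s_i}{\delta_i}\left(\Pr(|\Qv|>s_i)-\Pr(|\Qv|>1/\sqrt{\delta_i})\right)\\
&\ge2^{-i-1}\left(\tau_{\delta_i}(s_i)-\tau_{\delta_i}(1/\sqrt{\delta_i})\right).
\end{align*}
By (B), the right side tends to infinity, which contradicts $R(\delta)=o(\delta)$. $\Box$

The next theorem answers the opposite question, namely, which systems have a temperature that does not depend on the perturbation.

\begin{thm}
\label{thm:dens}
Let $J<\infty$. The de Bruijn identity holds for every fixed white perturbation if and only if
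\begin{equation}
\sup_{\wv\ne0}\frac{D(f_\wv\|f)}{|\wv|^2}<\infty.
\label{eqn:dens}
\end{equation}
If (\ref{eqn:dens}) fails, there is a fixed symmetric white perturbation with $\limsup_{\delta\to0}I(\delta)/\delta=\infty$.
\end{thm}

\underline{Proof:} For each value of $\Qv$, (\ref{eqn:Dexp}) shows that $D_M(\sqrt\delta\,\Qv)/\delta\to\frac12\Qv^T\mathbf J\Qv$. Under (\ref{eqn:dens}), this ratio is dominated by a multiple of $|\Qv|^2$. Hence, $G(\delta)/\delta\to J/2$, and Theorem~\ref{thm:main} gives (\ref{eqn:db}).

Suppose that (\ref{eqn:dens}) fails. Since $D_a$ increases to $D$, for each $j\ge1$ there are $\wv_j\ne0$ and $a_j\ge e^2$ with $D_{a_j}(\wv_j)\ge4^j|\wv_j|^2$. Put
\[
s_j=\max\{\sqrt{a_j},\,j|\wv_j|\},\qquad\zv_j=\frac{s_j\wv_j}{|\wv_j|},\qquad p_j=\frac{1}{2^{j+2}s_j^2},\qquad\delta_j=\frac{|\wv_j|^2}{s_j^2}\le\frac1{j^2}.
\]
Give $\Qv$ the mass $p_j$ at each of $\zv_j$ and $-\zv_j$. These atoms have total mass at most $1/2$, and they contribute at most half the identity matrix to the covariance. Spread the remaining mass according to the centered Gaussian law that makes $\Qv$ white. Since $M\ge a_j$ when $\Qv=\zv_j$, we have $G(\delta_j)\ge p_jD_{a_j}(\wv_j)\ge2^{j-2}\delta_j$. Theorem~\ref{thm:main} completes the proof. $\Box$

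\underline{Example 2:} The failure in Example 1 is not due to the zeros of $f$. Let $n=1$ and $f(y)\propto e^{-y^4}$, which is positive, analytic and log-concave. Here $L(w)=(P+w)^4-P^4$ and $D(w)=6E[P^2]w^2+w^4$, so (\ref{eqn:dens}) fails. The perturbation of Example 1 shows the failure explicitly. Take $\sqrt{\delta_j}=j^2/r_j$ with $j\ge2$. When $r_j\le|Q|\le2r_j$ and $|P|\le1$, we have $L(W)\ge(j^2-1)^4-1\ge j^8/4$ and $\ln M\ge2j^8$. Hence,
\[
\frac{R(\delta_j)}{\delta_j}\ge\Pr(|P|\le1)\,\frac{j^8/4-2}{16j^6}\to\infty,
\]
and $I(\delta_j)/\delta_j\to\infty$ by Theorem~\ref{thm:pair}.

In both examples, we found the failure along a very sparse sequence of values of $\delta$. We now show that the bad values are always sparse.

\begin{thm}
\label{thm:always}
For every PDF $f$ and every fixed white perturbation, there is a set $B\subset(0,1/e)$ such that
\[
\int_B\frac{d\delta}{\delta\ln(1/\delta)}<\infty\qquad\text{and}\qquad\lim_{\delta\to0,\ \delta\notin B}\frac{I(\delta)}{\delta}=\frac J2.
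\]
Moreover,
\begin{equation}
\liminf_{\delta\to0}\frac{S(f_{\Pv'})-S(f)}{{\cal E}(f_{\Pv'})-{\cal E}(f)}=\frac{mk}{3N}\,J.
\label{eqn:liminf}
\end{equation}
If $J<\infty$, then also $I(\delta)=o(\delta\ln(1/\delta))$.
\end{thm}

\underline{Proof:} By Theorem~\ref{thm:pair}, we may assume that $J<\infty$. Let $d\mu=d\delta/(\delta\ln(1/\delta))$ on $(0,1/e)$. We integrate the bound (\ref{eqn:R}) for a given value of $\Qv$. For $\delta\le M^{-1/2}$ we use $\ln M\le2\ln(1/\delta)$, and for $\delta>M^{-1/2}$ we use $q\le1\le\ln(1/\delta)$. By Lemma~\ref{lem:second},
\[
\int_0^{1/e}\frac{q(\sqrt\delta\,\Qv)\ln M}{\delta}\,d\mu\le2\int_0^\infty q^*(\sqrt\delta\,|\Qv|)\,\frac{d\delta}{\delta^2}+\sqrt M\ln M\le240J|\Qv|^2+M.
\]
Taking the expectation shows that $R(\delta)/\delta$ is $\mu$-integrable. Choose $c_i\downarrow0$ such that its integral over $(0,c_i)$ is at most $4^{-i}$, and let
\[
B=\bigcup_{i\ge1}\{\delta<c_i:R(\delta)>2^{-i}\delta\}.
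\]
Then $\mu(B)\le1$, and $R(\delta)/\delta\to0$ outside $B$. The first claim follows from (\ref{eqn:pair}). Every interval $(0,c)$ has infinite $\mu$-measure, so the complement of $B$ accumulates at $0$. Together with (\ref{eqn:pair}) and $R\ge0$, this proves (\ref{eqn:liminf}).

Finally, $q(\wv)\le C\min\{1,|\wv|^2\}$ for some $C$, by (\ref{eqn:omega}). Hence,
\[
\frac{R(\delta)}{\delta\ln(1/\delta)}\le C\,E\left[\frac{\min\{1/\delta,|\Qv|^2\}\ln M}{\ln(1/\delta)}\right].
\]
The quantity in brackets tends to zero pointwise. Since $x^{-1}\ln(e^2+x)$ is decreasing, it is at most $|\Qv|^2\ln(e^2+1/\delta)/\ln(1/\delta)$. Dominated convergence and (\ref{eqn:pair}) give the last claim. $\Box$

The last bound cannot be improved. In Example 1, (\ref{eqn:ex1}) gives $I(\delta_j)\ge\delta_j\ln(1/\delta_j)/(256j^2)$, and this remains true if $r_j$ grows faster. So the factor $o(1)$ can tend to zero more slowly than any prescribed function along the sequence $\delta_j$.

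\subsection{Remarks}
\label{sec:remarks}

The conditions above are easy to check. Conditions (A)--(C) hold if $E[|\Qv|^p]$ is bounded in $\delta$ for some $p>2$. For a fixed perturbation, (\ref{eqn:tail}) holds if $E[|\Qv|^2\ln(1+|\Qv|)]<\infty$. It also holds if $r^2\Pr(|\Qv|>r)$ is eventually non-increasing, since then $r^2\ln r\,\Pr(|\Qv|>r)\le2\int_{\sqrt r}^r x\Pr(|\Qv|>x)\,dx\to0$. When $J<\infty$, condition (\ref{eqn:dens}) holds if $-\ln f$ is twice continuously differentiable with Hessian bounded above, by Taylor's theorem and $\int\nabla f=0$. This covers the Gaussian mixture considered in \cite{ns}.

The closest earlier work concerns weak signals, with $\Pv$ as the noise and $\Wv$ as the signal. Ibragimov and Khas'minskii \cite{ik}, and Prelov and van der Meulen \cite{pvdm93}, obtained the Fisher information asymptotics for broad classes of regular channels. In \cite{pvdm95}, a generalized de Bruijn identity is derived for perturbations that vary with $\delta$, under regularity conditions on $f$ and a bounded moment of order greater than two. Information rates are treated in \cite{ppvdm}, under finite Fisher information and further assumptions on the density. These are sufficient conditions. For the limit (\ref{eqn:db}), Theorem~\ref{thm:kick} removes all regularity conditions on $f$ and replaces the moment condition by the exact one.

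Rioul \cite[Prop.~7]{rioul} states the identity for all perturbations of finite covariance, for densities that are smooth and decay sufficiently fast. Example 2 shows that smoothness and rapid decay are not enough, and (\ref{eqn:dens}) is the assumption that is needed. Guo \cite{guo} gives a version of the identity for relative entropy. For Gaussian $\Qv$, the regularity assumptions on $f$ were removed in \cite{gk} for $n=1$ and in \cite{egk} for all $n$. Those papers also treat the derivative at $\delta>0$, which we do not consider.

The supremum in (\ref{eqn:dens}) is Verd\'u's capacity per unit energy \cite{verdu90} of the channel with additive noise $\Pv$. The sufficiency of such a bound is the easy half of Theorem~\ref{thm:dens}; the point of the theorem is its necessity. The flash signals of \cite{verdu02}, which put all their energy in rare large values, are the extreme violation of (A). Theorem~\ref{thm:main} covers these signals, the diffusive ones, and everything in between.

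Among our tools, (\ref{eqn:dlow}) and (\ref{eqn:dup}) are the usual variational bounds on mutual information, and the description of $H^1$ by second differences is classical \cite[Ch.~V]{stein}. Lemma~\ref{lem:second} is similar in spirit to Nguyen's estimates for the set on which a Sobolev function has a large increment \cite{nguyen}. Our constants depend on $N$, and we make no claim about exchanging the limits $\delta\to0$ and $N\to\infty$.

\section{Exact Entropy Increase when Momentum is a Discrete Random Variable}
\label{sec:disc}

We now let $\Pv$ take values in the lattice $h\mathbb Z^n$, and we let $f$ denote its probability mass function. We consider perturbations for which $\Wv=\sqrt\delta\,\Qv$ also lies in the lattice. The entropy increase is again $kI(\delta)$, where $I(\delta)$ is the mutual information between $\Wv$ and $\Pv+\Wv$. We define $L$, $D_a$ and $G$ as before, with sums in place of integrals. Although there is no Fisher information here, the main result needs no change.

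\begin{thm}
\label{thm:disc}
The conclusion of Theorem~\ref{thm:main} holds for every probability mass function on $h\mathbb Z^n$, uniformly over all lattice valued $\Wv$ with zero mean and $E[|\Wv|^2]=n\delta$.
\end{thm}

\underline{Proof:} Let $\Uv$ be independent of $(\Pv,\Wv)$, with a PDF whose square root is smooth and supported inside $(-h/2,h/2)^n$. The PDF of $\Pv+\Uv$ consists of disjoint multiples of translates of that of $\Uv$, so the two have the same finite Fisher information. For $\wv$ in the lattice, $L(\wv)$ is the same for $\Pv+\Uv$ as for $\Pv$. Also, observing $\Pv+\Uv+\Wv$ is equivalent to observing the pair $(\Pv+\Wv,\Uv)$. Hence, neither $G$ nor $I$ changes when $\Pv$ is replaced by $\Pv+\Uv$, and Theorem~\ref{thm:main} applies. $\Box$

\underline{Example 3:} The discrete perturbation of \cite{ns} has $n=1$ and $\Pr(W=jh)=f_Q[j]\gamma^{|j|}$ for $j\ne0$. Here $f_Q$ is a symmetric mass function with $f_Q[1]>0$, and $\gamma\to0$. We have $\delta=2h^2f_Q[1]\gamma+O(\gamma^2)$. Since $D_M\le\ln M$, the jumps with $|j|\ge2$ contribute at most
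\[
\sum_{|j|\ge2}\gamma^{|j|}\ln(e^2+j^2h^2/\delta)=o(\gamma)
\]
to $G$. The jumps with $|j|=1$ contribute $f_Q[1]\gamma\,(D_a(h)+D_a(-h))$, where $a=e^2+h^2/\delta\to\infty$. Theorem~\ref{thm:disc} and (\ref{eqn:theta}) give
\[
\frac1\theta=\frac{mk}{h^2}\big(D(f_h\|f)+D(f_{-h}\|f)\big).
\]
This is the discrete temperature of \cite[Thm.~4.1]{ns}. It is valid for every mass function, including those for which both sides are infinite.

\section{Conclusion}

We have found the first-order entropy increase caused by an arbitrary small additive perturbation, for continuous momenta with finite Fisher information and for all lattice momenta. It is the mean drop of the log-density, capped at the logarithm of the normalized energy of the kick. For fixed white perturbations, the temperature obtained from the Fisher information is always correct as the lower derivative (\ref{eqn:liminf}). It is an ordinary derivative for every density exactly under the tail condition (\ref{eqn:tail}), and, when $J<\infty$, for every such perturbation exactly under the relative entropy condition (\ref{eqn:dens}).

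\end{document}
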